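\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\HI}{\mathrm{H}^\infty}
\newcommand{\Hor}{\textnormal{H\"or}^s_2(\R_+^*)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
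\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{The harmonic oscillator of a twisted Weyl tuple:\\
an approach via the method of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arhancet, Hagedorn, Kriegler and Portal proved that the shifted sum of squares of a $\Theta$-Weyl tuple $(A_1,\ldots,A_n)$ has a H\"ormander functional calculus of any order $s>\frac{n+1}{2}$ on the noncommutative $\Lp^p$-spaces of injective von Neumann algebras. This applies to the harmonic oscillator on the Moyal-Groenewold plane. We give a short proof, which yields the same order on every UMD Banach space. Up to an integrable error, the kernel of a spectral multiplier is built from radial Euclidean kernels. Polar coordinates then reduce the problem to the Marcinkiewicz multiplier theorem on the real line.
\end{abstract}

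\section{Introduction}

\subsection{Introduction}

The operators $-\Delta$ and $-\Delta+|x|^2$, the twisted Laplacian and their analogues on quantum Euclidean spaces share one algebraic form. Each is a sum of squares $A_1^2+\cdots+A_n^2$, where the $\ii A_k$ generate bounded groups that commute up to phases prescribed by a real skew-symmetric matrix $\Theta$. Such a family is called a $\Theta$-Weyl tuple in \cite{AHKP23}. The spectral multiplier problem asks which functions of the shifted harmonic oscillator
\[
\LL=A_1^2+\cdots+A_n^2-\alpha\Id,\qquad \alpha=\tfrac12\operatorname{Tr}|\Theta|,
\]
are bounded operators.

\paragraph{H\"ormander functional calculus}
For the canonical commutation relations, this problem was studied in \cite{NeP20}, and multiplier theorems on UMD lattices were obtained in \cite{NPS23}. The latter paper lists more general UMD spaces among its open problems and mentions unpublished progress by Hagedorn. The main result of Arhancet, Hagedorn, Kriegler and Portal \cite[Sections 4.1 and 4.2]{AHKP23} is a bounded $\Hor$ functional calculus for $\LL$, for every $\Theta$ and every $s>\frac{n+1}{2}$. It holds on $\Lp^p(\mathcal M)$, where $1<p<\infty$ and $\mathcal M$ is an injective semifinite von Neumann algebra with separable predual. On separable UMD spaces, they obtain an $\HI$ calculus for angles larger than $\frac\pi2$.

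Their proof constructs the semigroup through a nilpotent Lie group and transfers the problem to a universal tuple. A first $\HI$ calculus comes from a dilation theorem and a theorem on sums of operators. A noncommutative maximal inequality and square-max decompositions give $R$-bounds for the semigroup, and the criterion of Kriegler and Weis \cite{KrW18} upgrades the calculus.

The proof below needs none of these steps. Its only substantial input is Bourgain's Marcinkiewicz theorem for scalar symbols of one real variable. The outcome, Theorem \ref{thm-main}, is the H\"ormander calculus of any order $s>\frac{n+1}{2}$ on an arbitrary UMD space.

\paragraph{The harmonic oscillator on the Moyal-Groenewold plane}
The motivating example of \cite{AHKP23} is $-\sum_{k=1}^d\partial_k^2+\sum_{k=1}^dX_k^2$ on $\Lp^p(\R^d_\Theta)$. Here $n=2d$, and Theorem \ref{thm-Moyal} recovers the order $s>d+\frac12$ of \cite[Section 4.4]{AHKP23}.

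\paragraph{Approach and structure of the paper}
A $\Theta$-Weyl tuple defines a projective representation $\pi$ of $\R^n$, and $e^{-z\LL}=\int b_z(u)\pi_u\dd u$ for an explicit Gaussian $b_z$. The argument rests on two observations.
\begin{enumerate}
\item For small $\Re z$, the kernel $b_z$ is close in $\Lp^1$ to the heat kernel of $\R^n$. For large $\Re z$, it is close to the heat kernel of $\ker\Theta$ times a fixed Gaussian. The errors are summable over dyadic scales, so only radial Euclidean kernels remain (Section \ref{sec-Weyl}).
\item On a line through the origin, $\pi$ is a genuine one-parameter group. A radial kernel restricts to the same function on all these lines. Plancherel's theorem shows that the resulting one-dimensional symbol satisfies the Marcinkiewicz condition once $s\geq\frac{n+1}{2}$ (Section \ref{sec-rotations}).
\end{enumerate}
Section \ref{sec-calculus} combines them.

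Several ingredients are borrowed. The representation $\pi$, the formula for $b_z$ and the bound \eqref{b-norm} appear in \cite[Chapter 2]{AHKP23}, following \cite{NeP20} for Weyl pairs, where the groups along lines also occur. We prove these facts directly. The method of rotations is due to Calder\'on and Zygmund \cite{CaZ56}. It was applied to radial Fourier multipliers by Auscher and Carro \cite{AuC94}. Lust-Piquard \cite{Lus04,Lus06} used averages over one-parameter groups for Riesz transforms on Heisenberg groups and for the harmonic oscillator. Writing a multiplier as a superposition of complex time heat operators is standard, see \cite{Duo96,KrW18}. The first observation is in the spirit of Cowling's local comparison of twisted and ordinary convolution \cite{Cow81}.

\subsection{Preliminaries}

Banach spaces are complex, and integrals of operators are taken in the strong sense. We put $\hat g(\xi)\df\int g(u)e^{-\ii\langle u,\xi\rangle}\dd u$ and $\norm{g}_{\W^{s,2}}\df\Vert(1+|\xi|^2)^{s/2}\hat g\Vert_2$. On the half-plane $\C_+\df\{\Re z>0\}$ we use the function
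\[
\rho=\rho(z)\df\frac{|z|}{\Re z}\geq1.
\]
Constants implied by $\lesssim$ may depend on the space, the tuple and the fixed parameters $s,\delta,\eta$, but not on $z$ or on the multiplier.

\paragraph{Functional calculus}
For $0<\theta<\pi$, let $\Sigma_\theta\df\{\zeta\in\C^*:|\arg\zeta|<\theta\}$. The space $\HI_0(\Sigma_\theta)$ consists of the holomorphic functions on $\Sigma_\theta$ with $|f(\zeta)|\leq C\min\{|\zeta|^{\eps},|\zeta|^{-\eps}\}$ for some $C,\eps>0$. Suppose that $-B$ generates a bounded holomorphic semigroup of angle $\frac\pi2$. Then $B$ is sectorial of angle $0$, and for such $f$ one sets
\begin{equation}\label{Cauchy}
f(B)\df\frac1{2\pi\ii}\int_{\partial\Sigma_\omega}f(\zeta)(\zeta-B)^{-1}\dd\zeta,\qquad 0<\omega<\theta.
\end{equation}
Fix $0\leq\eta\in\mathrm C_c^\infty(0,\infty)$ with $\sum_{j\in\Z}\eta(4^j\lambda)=1$ for $\lambda>0$, and let
\[
\norm{f}_{\Hor}\df\sup_{t>0}\norm{\eta f(t\,\cdot)}_{\W^{s,2}(\R)}.
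\]
Any other non-zero cut-off gives an equivalent norm. As in \cite[Section 1.2]{AHKP23}, $B$ has a \emph{bounded $\Hor$ functional calculus} if $\norm{f(B)}\leq C\norm{f}_{\Hor}$ on $\HI_0(\Sigma_\theta)$ for some $\theta$. We will prove this for every $\theta$. Since $\norm{f}_{\Hor}\leq C_\theta\sup_{\Sigma_\theta}|f|$ by Cauchy's inequalities, a bounded $\HI(\Sigma_\theta)$ functional calculus follows for every $\theta$.

\paragraph{Bounded groups on UMD spaces}
For $1<p<\infty$, noncommutative $\Lp^p$-spaces are UMD \cite[Section 7]{PiX03}, and so is $\Lp^p(\R^n,Y)$ whenever $Y$ is UMD \cite[Chapter 4]{HvNVW16}. For $\varphi\in\mathrm C^1(\R)$ and $R>0$, write
\[
V_R(\varphi)\df\sup_{R\leq|\xi|\leq2R}|\varphi(\xi)|+\int_{R\leq|\xi|\leq2R}|\varphi'(\xi)|\dd\xi.
\]
We use the following case of the Marcinkiewicz theorem of \cite{Bou86}, see also \cite[Theorem 8.3.9]{HvNVW18}.

\begin{thm}[Bourgain]
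Let $X$ be a UMD space and let $(1+|r|)\psi\in\Lp^1(\R)$. Then convolution with $\psi$ has norm at most $C_X\sup_{R>0}V_R(\hat\psi)$ on $\Lp^2(\R,X)$.
\end{thm}

If $(U_r)_{r\in\R}$ is a strongly continuous group on $X$ bounded by $M$, classical transference \cite{CoW76,HiP98} gives
\begin{equation}\label{group}
\norm{\int_\R\psi(r)U_r\dd r}\leq C_XM^2\sup_{R>0}V_R(\hat\psi).
\end{equation}
For completeness, let $y=\int\psi(r)U_rx\dd r$ with $\supp\psi\subset[-a,a]$, and let $g(t)=1_{|t|\leq T+a}U_{-t}x$. Then $y=U_t(\psi*g)(t)$ for $|t|\leq T$. Taking quadratic means over $[-T,T]$ and letting $T\to\infty$ bounds $\norm{y}$ by $M^2\norm{x}$ times the norm of the convolution. This bound extends to all $\psi\in\Lp^1(\R)$ by density.

\section{$\Theta$-Weyl tuples and associated kernels}\label{sec-Weyl}

\subsection{The projective representation}

Throughout, $\Theta$ is a real skew-symmetric $n\times n$ matrix.

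\begin{defi}[\cite{AHKP23}]
A family $(A_1,\ldots,A_n)$ of operators on a Banach space $X$ is a $\Theta$-Weyl tuple if each $\ii A_k$ generates a bounded strongly continuous group and
\begin{equation}\label{Weyl}
e^{\ii tA_j}e^{\ii rA_k}=e^{\ii\Theta_{jk}tr}e^{\ii rA_k}e^{\ii tA_j},\qquad r,t\in\R,\quad 1\leq j,k\leq n.
\end{equation}
\end{defi}

Fix such a tuple. With $\beta(u,v)\df\sum_{j<k}\Theta_{jk}u_jv_k$, set
\[
\pi_u\df e^{-\frac\ii2\beta(u,u)}e^{\ii u_1A_1}\cdots e^{\ii u_nA_n},\qquad u\in\R^n.
\]
This family is strongly continuous and $M\df\sup_u\norm{\pi_u}$ is finite. Reordering the factors of $\pi_u\pi_v$ with \eqref{Weyl} produces the phase $e^{-\ii\beta(v,u)}$. Since $\beta(u,v)-\beta(v,u)=\langle u,\Theta v\rangle$, we obtain
\begin{equation}\label{proj}
\pi_u\pi_v=e^{\frac\ii2\langle u,\Theta v\rangle}\pi_{u+v}.
\end{equation}
As $\langle v,\Theta v\rangle=0$, \emph{the family $(\pi_{rv})_{r\in\R}$ is a group for every $v\in\R^n$}. For a subspace $E$ of $\R^n$ and $g\in\Lp^1(E)$, we write
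\[
\pi(g)\df\int_Eg(u)\pi_u\dd u,\qquad\text{so that}\qquad\norm{\pi(g)}\leq M\norm{g}_1.
\]
The space $E=\{0\}$ carries the unit mass.

\subsection{Comparison with Euclidean heat kernels}

The heat kernel of $E$ is $h_z^E(u)\df(4\pi z)^{-\frac{\dim E}{2}}e^{-|u|^2/4z}$, where $z\in\C_+$. Its Fourier transform is $e^{-z|\xi|^2}$, and $\Vert h_z^E\Vert_1=\rho^{\frac{\dim E}{2}}$.

There is an orthogonal decomposition $\R^n=E_0\oplus E_1\oplus\cdots\oplus E_N$ in which $E_0=\ker\Theta$ and each other $E_l$ is a plane on which $\Theta$ acts as $\alpha_l>0$ times a rotation by a right angle. The shift is $\alpha\df\alpha_1+\cdots+\alpha_N$. On a Euclidean plane, define for $a>0$
\[
G_{c,w}(u)\df\frac c{4\pi}e^{-w|u|^2/4},\qquad
q^a_z\df G_{w+a,w}\ \text{ with }w=a\coth(az),\qquad
q^a_\infty\df G_{2a,a}.
\]
Finally, put
\[
b_z\df h_z^{E_0}\ot q_z^{\alpha_1}\ot\cdots\ot q_z^{\alpha_N}\ \text{ on }\R^n,\qquad
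q\df q_\infty^{\alpha_1}\ot\cdots\ot q_\infty^{\alpha_N}\ \text{ on }E_0^\perp.
\]

\begin{lemma}\label{lem-kernel}
Let $0<\delta\leq1$. For $z\in\C_+$ and $t=\Re z$, we have
\begin{align}
\norm{b_z}_1&\lesssim\rho^{\frac n2},\label{b-norm}\\
\big\Vert b_z-h_z^{\R^n}\big\Vert_1&\lesssim t^{\delta}\rho^{\frac n2+2\delta},\label{small}\\
\big\Vert b_z-h_z^{E_0}\ot q\big\Vert_1&\lesssim t^{-\delta}\rho^{\frac n2}.\label{large}
\end{align}
\end{lemma}

\begin{proof}
We first work on one plane, where $h_z=G_{1/z,1/z}$. For $\Re w>0$ we have $\norm{G_{c,w}}_1=|c|/\Re w$ and $\norm{\partial_wG_{c,w}}_1=|c|/(\Re w)^2$. Changing $c$ to $c'$ and then integrating along the segment $[w,w']$ gives
\begin{equation}\label{G-diff}
\norm{G_{c,w}-G_{c',w'}}_1\leq\frac1{\Re w}\Big(|c-c'|+\frac{|c'|}{\Re w'}|w-w'|\Big).
\end{equation}
Let $w=a\coth(az)$ and $\zeta=e^{-2az}$. From $1-\zeta=z\int_0^{2a}e^{-rz}\dd r$ we get $|1-\zeta|\leq2a|z|$ and $|1-\zeta|\leq\rho(1-|\zeta|)$. Moreover,
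\[
w+a=\frac{2a}{1-\zeta},\qquad w-a=\frac{2a\zeta}{1-\zeta},\qquad
\frac1{\Re w}=\frac{|1-\zeta|^2}{a(1-|\zeta|^2)}\leq\frac{\rho|1-\zeta|}a\leq2\rho|z|.
\]
Consequently,
\[
\norm{q_z^a}_1=\frac{|w+a|}{\Re w}\leq2\rho,\qquad
\norm{q_z^a-q_\infty^a}_1\overset{\eqref{G-diff}}{\leq}\frac{3|w-a|}{\Re w}\leq6e^{-2at}\rho.
\]
If $a|z|\leq1$, then $|w-\frac1z|\lesssim1$, since $\coth x-\frac1x$ is bounded on the unit disc. Hence
\[
\norm{q_z^a-h_z}_1\overset{\eqref{G-diff}}{\lesssim}\frac\rho{\Re w}\lesssim|z|\rho^2=t\rho^3.
\]
The bound $t\rho^3$ also holds if $a|z|>1$, because the left-hand side is at most $3\rho$.

The $\Lp^1$-norm is multiplicative on tensor products, which gives \eqref{b-norm}. Now replace the planar factors of $b_z$ one at a time. At each step, the other factors contribute $\lesssim\rho^{\frac n2-1}$. This gives \eqref{large}, as $e^{-2at}\lesssim t^{-\delta}$, and also $\Vert b_z-h_z^{\R^n}\Vert_1\lesssim t\rho^{\frac n2+2}$. By \eqref{b-norm}, the last norm is therefore $\lesssim\rho^{\frac n2}\min\{1,t\rho^2\}\leq\rho^{\frac n2}(t\rho^2)^\delta$.
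\end{proof}

\subsection{The associated semigroup}

\begin{prop}\label{prop-semigroup}
The operator $\LL_0\df\sum_{k=1}^nA_k^2-\alpha\Id$ with domain $D\df\bigcap_k\dom A_k^2$ is closable. If $\LL$ denotes its closure, then $-\LL$ generates a bounded holomorphic semigroup of angle $\frac\pi2$, and $e^{-z\LL}=\pi(b_z)$ for $z\in\C_+$.
\end{prop}

\begin{proof}
Let $g$ be a Schwartz function on $\R^n$. By \eqref{proj}, the operators $e^{\ii tA_k}\pi(g)$ and $\pi(g)e^{\ii tA_k}$ are the images under $\pi$ of $e^{\pm\frac\ii2t(\Theta u)_k}g(u-te_k)$, with the signs $+$ and $-$ respectively. Differentiating at $t=0$ and putting $D_k^\pm\df\ii\partial_k\pm\frac12(\Theta u)_k$, we find
\begin{equation}\label{intertwine}
A_k\pi(g)=\pi(D_k^+g)\ \text{ on }X,\qquad \pi(g)A_k=\pi(D_k^-g)\ \text{ on }\dom A_k.
\end{equation}
We have $\sum_k(D_k^\pm)^2=-\Delta\pm\ii\langle\Theta u,\nabla\rangle+\frac14|\Theta u|^2$. The middle term annihilates $b_z$, which is radial on each $E_l$. Since $w=a\coth(az)$ satisfies $w'=a^2-w^2$,
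\[
\partial_zq_z^a=\Big(a-w+\frac{w^2-a^2}4|u|^2\Big)q_z^a=\Big(\Delta-\frac{a^2}4|u|^2+a\Big)q_z^a.
\]
Thus $-\partial_zb_z=\sum_k(D_k^\pm)^2b_z-\alpha b_z$ for both signs. The map $z\mapsto b_z$ is holomorphic from $\C_+$ into $\Lp^1(\R^n)$. So $S_z\df\pi(b_z)$ is holomorphic, and \eqref{intertwine} yields
\begin{equation}\label{ode}
S_z(X)\subset D,\qquad S_z'=-\LL_0S_z\ \text{ on }X,\qquad S_z'=-S_z\LL_0\ \text{ on }D.
\end{equation}
By \eqref{b-norm}, $S_z$ is bounded on each sector of angle less than $\frac\pi2$. Since $(h_t^{\R^n})_{t>0}$ is an approximate identity, \eqref{small} shows that $S_t\to\Id$ strongly as $t\to0^+$. By \eqref{ode}, the map $r\mapsto S_{t-r}S_r$ is constant on $(0,t)$, hence equal to $S_t$. So $(S_t)_{t\geq0}$ is a strongly continuous semigroup.

For $x\in D$, \eqref{ode} gives $S_tx-x=-\int_0^tS_r\LL_0x\dd r$, so the generator extends $-\LL_0$. The subspace $D$ contains the range of every $S_t$ with $t>0$. It is therefore dense and invariant, hence a core \cite[Proposition II.1.7]{EnN00}.
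\end{proof}

\section{Radial kernels and the method of rotations}\label{sec-rotations}

The next result is the only place where the geometry of $X$ enters.

\begin{prop}\label{prop-rotations}
Suppose that $X$ is UMD, and let $E$ be a subspace of $\R^n$ of dimension $m$. Let $(f_j)_{j\in\Z}$ be smooth functions supported in $\supp\eta$, all but finitely many of them zero. Define $K$ on $E$ by $\hat K(\xi)=\sum_jf_j(4^j|\xi|^2)$. Then
\[
\norm{\pi(K)}\lesssim\sup_j\norm{f_j}_{\W^{\frac{m+1}2,2}(\R)}.
\]
\end{prop}

\begin{proof}
If $m=0$, then $K=0$. Suppose that $m\geq1$ and that the supremum equals $1$. Let $K_j$ be the radial Schwartz function on $E$ with $\hat K_j(\xi)=f_j(|\xi|^2)$. Let $\mathbb S$ be the unit sphere of $E$. The functions
\[
\psi_j(r)\df|r|^{m-1}K_j(rv),\qquad
\psi(r)\df|r|^{m-1}K(rv)=\sum_j2^{-j}\psi_j(2^{-j}r),\qquad r\in\R,
\]
do not depend on $v\in\mathbb S$. In polar coordinates,
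\[
\pi(K)=\frac12\int_{\mathbb S}\Big(\int_\R\psi(r)\pi_{rv}\dd r\Big)\dd v.
\]
Each $(\pi_{rv})_{r\in\R}$ is a group bounded by $M$. By \eqref{group}, it suffices to show that $V_R(\hat\psi)\lesssim1$ uniformly in $R$.

For $\chi\in\mathrm C_c^\infty(E\setminus\{0\})$, the map $g\mapsto\chi\cdot g(|\cdot|^2)$ is bounded from $\W^{\sigma,2}(\R)$ into $\W^{\sigma,2}(E)$ for all $\sigma\geq0$. This follows from the chain rule and polar coordinates for integer $\sigma$, and by interpolation in general. Take $\sigma=\frac{m+1}2$, and let $\chi$ agree with $1$, or with a coordinate function, on $\{\xi:|\xi|^2\in\supp\eta\}$. We obtain
\begin{equation}\label{weighted}
\int_E(1+|u|)^{m+1}\big(|K_j|^2+|\nabla K_j|^2\big)\dd u\lesssim1.
\end{equation}
The function $r\psi_j(r)$ is of class $\mathrm C^1$, and $|(r\psi_j)'|\leq m|r|^{m-1}|K_j(rv)|+|r|^m|\nabla K_j(rv)|$. Plancherel's theorem on $\R$ gives
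\begin{align*}
\int_\R(1+\xi^2)|\hat\psi_j'(\xi)|^2\dd\xi
&=2\pi\int_\R\big(|r\psi_j|^2+|(r\psi_j)'|^2\big)\dd r\\
&\lesssim\int_0^\infty(1+r)^{m+1}\big(|K_j(rv)|^2+|\nabla K_j(rv)|^2\big)r^{m-1}\dd r
\overset{\eqref{weighted}}{\lesssim}1.
\end{align*}
By the Cauchy-Schwarz inequality,
\[
\int_{|\xi|\leq2R}|\hat\psi_j'|\lesssim R^{\frac12}\qquad\text{and}\qquad\int_{|\xi|\geq R}|\hat\psi_j'|\lesssim R^{-\frac12}.
\]
The function $\hat\psi_j$ vanishes at infinity. It also vanishes at $0$, because $\hat\psi_j(0)$ is a multiple of $\int_EK_j=f_j(0)=0$. Hence $V_R(\hat\psi_j)\lesssim\min\{R^{\frac12},R^{-\frac12}\}$. Since $\hat\psi=\sum_j\hat\psi_j(2^j\,\cdot)$, we conclude that
\[
V_R(\hat\psi)\leq\sum_jV_{2^jR}(\hat\psi_j)\lesssim\sum_{j\in\Z}\min\big\{(2^jR)^{\frac12},(2^jR)^{-\frac12}\big\}\lesssim1.\qedhere
\]
\end{proof}

\section{Functional calculus}\label{sec-calculus}

\subsection{Functional calculus for the harmonic oscillator of a $\Theta$-Weyl tuple}

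We first check that the definition \eqref{Cauchy} is compatible with superpositions of exponentials. This uses only the bound $\Vert e^{-z\LL}\Vert\lesssim\rho(z)^{\frac n2}$, which follows from \eqref{b-norm}.

\begin{lemma}\label{lem-compatible}
Let $f\in\HI_0(\Sigma_\theta)$, and let $\nu$ be a complex Borel measure on $\C_+$ with $\int\rho^{\frac n2}\dd|\nu|<\infty$. If $f(\lambda)=\int e^{-z\lambda}\dd\nu(z)$ for all $\lambda>0$, then $f(\LL)=\int e^{-z\LL}\dd\nu(z)$.
\end{lemma}

\begin{proof}
For $\arg\zeta=\pm\omega$, we have $(\zeta-\LL)^{-1}=-\int e^{\zeta z}e^{-z\LL}\dd z$ along the ray $\arg z=\pm\frac{\pi-\omega}2$, on which $|e^{\zeta z}|=e^{-|\zeta z|\sin(\omega/2)}$. Inserting this in \eqref{Cauchy} gives $f(\LL)=\int e^{-z\LL}\dd\nu_0(z)$ for a finite measure $\nu_0$ carried by these two rays. The same computation applies to a scalar $\lambda>0$ in place of $\LL$. So $\mu\df\nu-\nu_0$ annihilates the functions $e^{-z\lambda}$. It then annihilates $(z-w)^{-1}=\int_0^\infty e^{w\lambda}e^{-z\lambda}\dd\lambda$ whenever $\Re w<0$.

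For $0<\eps<\frac12$, the function $F_\eps(z)\df(1+\eps z)^{-n-2}e^{-(z+2\eps)\LL}$ is holomorphic near the half-plane $\Re z\geq-\eps$ and is $O(|z|^{-2})$ there. By Cauchy's formula,
\[
F_\eps(z)=\frac1{2\pi}\int_\R\frac{F_\eps(-\eps+\ii y)}{z+\eps-\ii y}\dd y,\qquad z\in\C_+.
\]
Fubini's theorem gives $\int F_\eps\dd\mu=0$. On $\C_+$ we have $\norm{F_\eps(z)}\lesssim\rho(z)^{\frac n2}$ uniformly in $\eps$. Letting $\eps\to0$, we obtain $\int e^{-z\LL}\dd\mu(z)=0$ by dominated convergence.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
Let $(A_1,\ldots,A_n)$ be a $\Theta$-Weyl tuple on a UMD space $X$, and let $\LL$ be the closure of $\sum_{k=1}^nA_k^2-\alpha\Id$. If $s>\frac{n+1}2$, then
\[
\norm{f(\LL)}_{X\to X}\lesssim\norm{f}_{\Hor},\qquad f\in\HI_0(\Sigma_\theta),\quad0<\theta<\pi.
\]
Thus $\LL$ has a bounded $\Hor$ functional calculus, and a bounded $\HI(\Sigma_\theta)$ functional calculus for every $\theta\in(0,\pi)$.
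\end{thm}

\begin{proof}
Choose $0<\delta\leq1$ with $s>\frac{n+1}2+2\delta$. For $j\in\Z$, let $f_j\df\eta f(4^{-j}\,\cdot)$ and $g_j(\lambda)\df e^\lambda f_j(\lambda)$. Let $\nu_j$ be the image of the measure $\frac1{2\pi}\hat g_j(\tau)\dd\tau$ under the map $\tau\mapsto z=4^j(1-\ii\tau)$. Fourier inversion gives
\begin{equation}\label{superposition}
\int e^{-z\lambda}\dd\nu_j(z)=f_j(4^j\lambda),\qquad\lambda\geq0.
\end{equation}
On the support of $\nu_j$ we have $\Re z=4^j$ and $\rho=(1+\tau^2)^{\frac12}$. By the Cauchy-Schwarz inequality and the choice of $\delta$,
\begin{equation}\label{moment}
\int\rho^{\frac n2+2\delta}\dd|\nu_j|\lesssim\norm{g_j}_{\W^{s,2}}\lesssim\norm{f_j}_{\W^{s,2}}\leq\norm{f}_{\Hor}.
\end{equation}
The decay of $f$ and Cauchy's inequalities show that $\sum_j\norm{f_j}_{\W^{s,2}}<\infty$. Moreover, $\sum_jf_j(4^j\lambda)=f(\lambda)$ for $\lambda>0$. So Lemma \ref{lem-compatible} applies to $\nu=\sum_j\nu_j$, and with Proposition \ref{prop-semigroup} it yields
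\begin{equation}\label{series}
f(\LL)=\sum_{j\in\Z}\pi(k_j),\qquad\text{where }k_j\df\int b_z\dd\nu_j(z)\in\Lp^1(\R^n).
\end{equation}

We compare $k_j$ with the Euclidean kernels $k_j^E\df\int h_z^E\dd\nu_j(z)\in\Lp^1(E)$. Integrating \eqref{small} and \eqref{large} against $|\nu_j|$ and using \eqref{moment}, we get
\begin{equation}\label{error}
\sum_{j<0}\big\Vert k_j-k_j^{\R^n}\big\Vert_1+\sum_{j\geq0}\big\Vert k_j-k_j^{E_0}\ot q\big\Vert_1
\lesssim\sum_{j\in\Z}4^{-\delta|j|}\norm{f}_{\Hor}\lesssim\norm{f}_{\Hor}.
\end{equation}
By \eqref{proj}, $\pi_{u+v}=\pi_u\pi_v$ for $u\in E_0=\ker\Theta$. Hence $\pi(k_j^{E_0}\ot q)=\pi(k_j^{E_0})\pi(q)$. For every integer $J\geq1$, it follows that
\[
\Big\Vert\sum_{|j|\leq J}\pi(k_j)\Big\Vert
\overset{\eqref{error}}{\lesssim}
\Big\Vert\pi\Big(\sum_{-J\leq j<0}k_j^{\R^n}\Big)\Big\Vert
+\Big\Vert\pi\Big(\sum_{0\leq j\leq J}k_j^{E_0}\Big)\Big\Vert+\norm{f}_{\Hor}.
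\]
By \eqref{superposition}, the Fourier transform of $k_j^E$ is $f_j(4^j|\xi|^2)$. Proposition \ref{prop-rotations}, with $E=\R^n$ and with $E=E_0$, therefore bounds the first two terms by a multiple of $\norm{f}_{\Hor}$ independent of $J$. Letting $J\to\infty$ in \eqref{series} completes the proof.
\end{proof}

Taking $X=\Lp^p(\mathcal M)$ gives the result of \cite[Section 4.2]{AHKP23}, without injectivity or separability. The completely bounded statement of \cite[Section 4.1]{AHKP23} is the case $Y=S^p$ of the next corollary.

\begin{cor}
Let $1<p<\infty$, and let $\LL$ be associated with the universal $\Theta$-Weyl tuple on $\Lp^p(\R^n)$, given by $(e^{\ii tA_k}g)(x)=e^{\frac\ii2t(\Theta x)_k}g(x-te_k)$. For every UMD space $Y$, the closure of $\LL\ot\Id_Y$ satisfies the conclusions of Theorem \ref{thm-main} on $\Lp^p(\R^n,Y)$.
\end{cor}

\begin{proof}
The same formula defines a $\Theta$-Weyl tuple on the UMD space $\Lp^p(\R^n,Y)$. By Proposition \ref{prop-semigroup}, its semigroup extends $e^{-t\LL}\ot\Id_Y$. The subspace $\dom\LL\ot Y$ is dense and invariant, hence a core for the generator.
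\end{proof}

\subsection{Functional calculus on the Moyal-Groenewold plane}

In this subsection, $\Theta$ is a real skew-symmetric $d\times d$ matrix. We recall the setting of \cite[Section 4.4]{AHKP23}. The semifinite von Neumann algebra $\Lp^\infty(\R^d_\Theta)$ is generated by the unitaries $(\lambda_u\xi)(x)=e^{\frac\ii2\langle u,\Theta x\rangle}\xi(x-u)$ of $\Lp^2(\R^d)$, which satisfy $\lambda_u\lambda_v=e^{\frac\ii2\langle u,\Theta v\rangle}\lambda_{u+v}$. It carries trace preserving automorphisms $\mathcal T_v$ with $\mathcal T_v(\lambda_u)=e^{\ii\langle v,u\rangle}\lambda_u$. The operators $X_k$ and $\partial_k$ on $\Lp^p(\R^d_\Theta)$ are defined through the strongly continuous groups of isometries
\[
e^{\ii tX_k}y=\lambda_{te_k}y,\qquad e^{t\partial_k}y=\mathcal T_{te_k}(y).
\]

\begin{thm}\label{thm-Moyal}
Let $1<p<\infty$, and let $\alpha$ be the shift associated with $\widetilde\Theta\df\left(\begin{smallmatrix}\Theta&-\mathrm I_d\\\mathrm I_d&0\end{smallmatrix}\right)$. On $\Lp^p(\R^d_\Theta)$, the closure of
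\[
-\sum_{k=1}^d\partial_k^2+\sum_{k=1}^dX_k^2-\alpha\Id
\]
has a bounded $\Hor$ functional calculus for every $s>d+\frac12$, and a bounded $\HI(\Sigma_\theta)$ functional calculus for every $\theta\in(0,\pi)$.
\end{thm}

\begin{proof}
The automorphisms $\mathcal T_v$ commute with each other, and
\[
\lambda_{te_j}\lambda_{re_k}=e^{\ii\Theta_{jk}tr}\lambda_{re_k}\lambda_{te_j},\qquad
\mathcal T_{te_j}(\lambda_{re_k}y)=e^{\ii tr\delta_{jk}}\lambda_{re_k}\mathcal T_{te_j}(y).
\]
So $(X_1,\ldots,X_d,\frac1\ii\partial_1,\ldots,\frac1\ii\partial_d)$ is a $\widetilde\Theta$-Weyl tuple on the UMD space $\Lp^p(\R^d_\Theta)$. Apply Theorem \ref{thm-main} with $n=2d$.
\end{proof}

\end{document}
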